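\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,cite,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\he}{\hat{\mathbf{e}}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bt}{\bm{\theta}}
\newcommand{\bG}{\bm{\Gamma}}

\begin{document}
\title{\bf\Large The fluid description of a generic null hypersurface singles out Lanczos--Lovelock gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
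\maketitle

\begin{abstract}
In Einstein gravity, conservation of the null Brown--York tensor gives the energy and momentum equations of a fluid living on a null hypersurface. We determine how far this correspondence extends. For every Lanczos--Lovelock theory, in every dimension, we obtain the null Brown--York tensor in closed form and prove that its conservation law is the projected field equation. The result is exact, allows matter, and needs no symmetry or stationarity. The fluid acquires a heat flux, and its energy density is proportional to the divergence of an entropy current. Conversely, we prove that no other Lagrangian built from the metric and the Riemann tensor gives a local momentum balance on all null hypersurfaces, whatever local momentum density and stress one chooses. We also construct coordinates in which the equations take the compressible Navier--Stokes form, including a continuity equation.
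\end{abstract}

\section{Introduction}

On a null surface, the equations of gravity look like those of a continuous medium. They follow from a Clausius relation \cite{Jacobson}, and one of their projections is the momentum balance of a viscous fluid, the Damour--Navier--Stokes (DNS) equation \cite{Damour,Padmanabhan}. Both facts are often taken as evidence that gravity is emergent. The thermodynamic interpretation of null surfaces extends to the Lanczos--Lovelock theories \cite{Chakraborty}. Much less is known about the range of the fluid interpretation.

For Einstein gravity the subject is well developed. Damour's work led to the membrane paradigm \cite{PriceThorne} and later to its Carrollian version \cite{DonnayMarteau,FreidelJai}. Chandrasekaran, Flanagan, Shehzad and Speranza \cite{CFSS} constructed a null Brown--York (BY) tensor whose conservation gives the Raychaudhuri and DNS equations; see \cite{CFL} for a recent account. Bhattacharya, Dey and Majhi \cite{BDM} used this tensor to describe a generic null surface as a non-relativistic fluid. Their comparison with the Navier--Stokes (NS) equations uses a time-independent metric on the cross-sections and, for the momentum equation, a local inertial frame. Their continuity equation is proposed by analogy.

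Beyond Einstein gravity the results are partial. In scalar--tensor theory, which includes $f(R)$ gravity, the null BY tensor is known but is not conserved \cite{BRM}. In Lovelock gravity, transport coefficients and entropy production have been obtained for perturbed black hole horizons \cite{JMS,KK,FGS}, and thin shells, including null ones, have been studied in \cite{Bueno}. Chakraborty and Parattu \cite{CP} found the null boundary term of the Lovelock action, setting aside the Dirichlet terms from which a stress tensor would be read. The construction of that tensor was suggested as future work in \cite{CFSS}.

This leaves a basic question: which theories of gravity have an exact fluid description on an arbitrary null surface? We answer it for Lagrangians built from the metric and the Riemann tensor.
\begin{enumerate}
\item[(i)] Every Lovelock theory has one. We derive its null BY tensor from the action (Theorem~\ref{thBY}) and prove the energy, momentum and entropy equations (Theorems~\ref{thcons} and~\ref{thent}). The energy and momentum equations of \cite{CFSS,BDM} are the part linear in curvature.
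\item[(ii)] No other theory in this class has one (Theorem~\ref{thconv}). This excludes every local choice of momentum density and stress, not only the BY choice.
\item[(iii)] Locally in time, the equations can be put in compressible NS form without either restriction of \cite{BDM} (Proposition~\ref{prNS}). We also show that the continuity equation proposed there does not hold in general.
\end{enumerate}
The proof of (i) interpolates between two connections, a method familiar from Lovelock boundary terms and junction conditions \cite{Myers,GW}. A null surface has no Levi-Civita connection to serve as the reference, but a slicing of the surface supplies a substitute. The proof of (ii) shows that a momentum balance forces the field equations to be of second order, and then uses Lovelock's theorem.

Section~\ref{secpre} collects the prerequisites. Section~\ref{secBY} introduces the tensor and Section~\ref{sechydro} gives its hydrodynamics. Section~\ref{secconv} treats other theories and Section~\ref{secNS} the NS form. We conclude in Section~\ref{secdis}. The longer proofs and the examples are in the appendices.

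We use signature $(-,+,\dots,+)$ and units $c=\hbar=G=1$. Spacetime has dimension $n+2\geq3$, and all fields are smooth. Indices $a,b,\dots$ refer to spacetime, $i,j,\dots$ to the null surface, and $A,B,\dots$ to its $n$-dimensional cross-sections.

\section{Prerequisites}\label{secpre}

\subsection{Balance laws of a fluid}

Consider a flow $l=\partial_t+V^A\partial_A$ on a space with metric $q_{AB}(t,x)$ and Levi-Civita connection $D_A$. Its rate of strain and expansion are
\begin{equation}
\theta_{AB}=\tfrac12\partial_tq_{AB}+D_{(A}V_{B)},\qquad \theta=q^{AB}\theta_{AB}. \label{strain}
\end{equation}
The balance laws we seek are
\begin{align}
l(\epsilon)+\theta\epsilon+D_AQ^A-s^{AB}\theta_{AB}&=w, \label{energy}\\
\pounds_lp_A+\theta p_A-D_Bs^B{}_A&=f_A. \label{momentum}
\end{align}
Here $\epsilon$ is the energy density, $Q^A$ the heat flux, $p_A$ the momentum density and $s^{AB}$ the symmetric stress. The sources $w$ and $f_A$ are the external heating and force. As in the DNS equation, \eqref{momentum} contains the Lie derivative
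\begin{equation}
\pounds_lp_A=\partial_tp_A+V^BD_Bp_A+p_BD_AV^B . \label{lie}
\end{equation}
We return to its last term in Section~\ref{secNS}.

\subsection{Geometry of a sliced null hypersurface}

Let $\HH$ be a null hypersurface and $t$ any function on it whose derivative along the generators is positive. We normalise the generator by $l(t)=1$ and call the level sets of $t$ cuts. Let $k$ be the null vector orthogonal to the cuts with $k\cdot l=-1$. The pullback of $k_a$ to $\HH$ is $-dt$. If $\mu$ is the volume form of the cuts, then $\HH$ has volume form $\vol=dt\wedge\mu$. In coordinates $(t,x^A)$ the associated divergence is $\dv X=\partial_i(\sqrt q\,X^i)/\sqrt q$.

We write $q_{ij}$, $\theta_{ij}$, $Y_{ij}$ and $R_{ijkl}$ for the pullbacks to $\HH$ of $g_{ab}$, $\nabla_al_b$, $\nabla_ak_b$ and $R_{abcd}$. No extension of $l$ or $k$ off $\HH$ is needed. The tensors $q_{ij}$ and $\theta_{ij}=\frac12\pounds_lq_{ij}$ annihilate $l$, and \eqref{strain} holds \cite{GJ}. Since $dt$ is closed, $Y_{ij}$ is symmetric. For a basis $e_A$ tangent to the cuts, its components are
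\begin{equation}
Y(l,l)=\kappa,\qquad Y(l,e_A)=\Omega_A,\qquad Y(e_A,e_B)=\Xi_{AB}.
\end{equation}
These are the non-affinity ($\nabla_ll=\kappa l$), the Hajicek form ($\Omega_A=-k\cdot\nabla_Al$) and the transverse second fundamental form.

\subsection{Lovelock gravity and double forms}

The Lovelock action is $\mathcal A=\frac1{16\pi}\int\sqrt{-g}\sum_mc_mL_m$, with $0\le 2m\le n+1$. Its field equation is $E_{ab}\equiv\sum_mc_mE^{(m)}_{ab}=8\pi T^{\rm mat}_{ab}$, where
\begin{equation}
L_m=\frac1{2^m}\delta^{a_1\dots a_{2m}}_{b_1\dots b_{2m}}R^{b_1b_2}_{a_1a_2}\cdots R^{b_{2m-1}b_{2m}}_{a_{2m-1}a_{2m}},\qquad
E^{(m)a}{}_b=-\frac1{2^{m+1}}\delta^{a\,a_1\dots a_{2m}}_{b\,b_1\dots b_{2m}}R^{b_1b_2}_{a_1a_2}\cdots R^{b_{2m-1}b_{2m}}_{a_{2m-1}a_{2m}}. \label{lovelock}
\end{equation}

Such contractions are conveniently written with double forms \cite{Kulkarni}. A double form of type $(r,r')$ is a sum of terms $\beta\otimes\gamma$, with $\beta$ an $r$-form and $\gamma$ an $r'$-form. The product is $(\beta\otimes\gamma)(\beta'\otimes\gamma')=(\beta\wedge\beta')\otimes(\gamma\wedge\gamma')$. A tensor $b_{ij}$ gives the double form $b=b_{ij}dx^i\otimes dx^j$. In this way $q_{ij}$, $\theta_{ij}$, $Y_{ij}$ give $q$, $\Theta$, $Y$. We put $R=\frac14R_{ijkl}\,dx^i\wedge dx^j\otimes dx^k\wedge dx^l$, and write $\RR$ for the corresponding form made from the intrinsic curvature of a cut.

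For $Z$ of type $(r,r)$ we define two scalars by
\begin{equation}
\frac{Z\,q^{n+1-r}}{(n+1-r)!}=\br{Z}\;\vol\otimes\vol\quad\text{on }\HH,\qquad
\frac{Z\,q^{n-r}}{(n-r)!}=\an{Z}\;\mu\otimes\mu\quad\text{on a cut}. \label{brackets}
\end{equation}
Each is zero if the exponent of $q$ is negative. The first needs no inverse metric, which is why it is useful on $\HH$. The second is the usual contraction with a generalised Kronecker delta. For example,
\[
\an{b}=b^A{}_A,\qquad \an{b\Theta}=\theta\, b^A{}_A-\theta^{AB}b_{AB},\qquad \an{\RR^m}=2^{-m}L_m[q].
\]
They are related by $\br{(dt\otimes dt)Z}=\an Z$.

\section{Energy-momentum tensor of the null surface}\label{secBY}

Define
\begin{equation}
a_m=\frac{2^{m-1}m\,c_m}{8\pi},\qquad R_\lambda=R-(1-\lambda)\,\Theta Y,\qquad 0\le\lambda\le1 .
\end{equation}
The endpoint $R_0$ depends only on $q_{ij}$ and $t$. As shown in Appendix~\ref{appcons}, its components are
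\begin{equation}
(R_0)_{ABCE}=\RR_{ABCE},\qquad (R_0)_{ABlC}=-2D_{[A}\theta_{B]C},\qquad (R_0)_{lAlB}=-\pounds_l\theta_{AB}+\theta_{AC}\theta^C{}_B, \label{R0}
\end{equation}
where an index $l$ means contraction with $l^i$.

We define a tensor $\TT^{ij}$ and a vector $\EE^i$ on $\HH$ through their contractions with an arbitrary tensor $b_{ij}$ and covector $\beta_i$:
\begin{align}
\TT^{ij}b_{ij}&=-\sum_{m\ge1}a_m\Big(\int_0^1\br{b\,Y R_\lambda^{m-1}}\,d\lambda+\an{b\,\Theta\,\RR^{m-1}}\Big), \label{defT}\\
\EE^i\beta_i&=-\sum_{m\ge1}a_m\,\br{(\beta\otimes dt)\,\Theta\,R_0^{m-1}} . \label{defE}
\end{align}
The integrand is a polynomial in $\lambda$. Exchanging the two factors of a double form preserves products and both brackets, and it fixes $q$, $\Theta$, $Y$, $R$ and $\RR$. Hence each term of $\TT^{ij}$ is symmetric. The first term in \eqref{defT} is of the kind met in junction conditions \cite{BI,GW,Bueno}. The second term and $\EE^i$ are intrinsic, so they would cancel across a shell.

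These quantities are the momenta conjugate to $q_{ij}$ and $dt$.

\begin{theorem}\label{thBY}
Let $\HH$ be part of the boundary of a region $\mathcal V$, with $k$ pointing outwards, and set
\[
\mathcal A_{\rm tot}=\mathcal A-\sum_{m\ge1}a_m\int_\HH\vol\int_0^1\br{YR_\lambda^{m-1}}\,d\lambda .
\]
For compactly supported variations of $g$ and $t$ that keep $\HH$ null and vanish near the rest of the boundary,
\begin{equation}
\delta\mathcal A_{\rm tot}=-\frac1{16\pi}\int_{\mathcal V}\sqrt{-g}\,E^{ab}\delta g_{ab}+\int_\HH\Big(\tfrac12\TT^{ij}\delta q_{ij}+\EE^i\partial_i\delta t\Big)\vol . \label{variation}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{appvar}. The existence of a null boundary term is due to \cite{CP}; what we need here are the momenta. The null BY tensor is the response to a diffeomorphism of $\HH$, that is, the coefficient of $\partial_i\xi^j$ in the boundary integrand when $\delta=\pounds_\xi$:
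\begin{equation}
T^i{}_j=\TT^{ik}q_{kj}+\EE^i\partial_jt . \label{BY}
\end{equation}

\section{Hydrodynamics from the conservation law}\label{sechydro}

We read off the fluid variables from
\begin{equation}
\EE^i=\epsilon\,l^i+Q^i,\qquad \TT^{ij}=s^{ij}-l^ip^j-p^il^j+(\text{a multiple of }l^il^j), \label{split}
\end{equation}
with $Q$, $p$ and $s$ tangent to the cuts. The last term drops out of all the equations below.

\begin{theorem}\label{thcons}
For every metric, every null hypersurface $\HH$, every slicing $t$ and every vector field $\xi$ tangent to $\HH$,
\begin{equation}
\dv\big(T^i{}_j\xi^j\big)-\tfrac12\TT^{ij}\pounds_\xi q_{ij}-\EE^i\partial_i\big(\xi(t)\big)=\frac1{8\pi}E_{ab}\,l^a\xi^b . \label{master}
\end{equation}
In any coordinates $(t,x^A)$ this reads
\begin{equation}
\frac1{\sqrt q}\partial_i\big(\sqrt q\,T^i{}_j\big)-\tfrac12\TT^{ik}\partial_jq_{ik}=\frac1{8\pi}E_{aj}\,l^a . \label{mastercoord}
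\end{equation}
The projected field equations $(E_{aj}-8\pi T^{\rm mat}_{aj})l^a=0$ are equivalent to the fluid equations \eqref{energy} and \eqref{momentum}, with $w=T^{\rm mat}_{ll}$ and $f_A=-T^{\rm mat}_{lA}$.
\end{theorem}

The left side of \eqref{mastercoord} is the usual coordinate expression for a covariant divergence. It requires no connection on $\HH$, a point made for Einstein gravity in \cite{CFSS}.

We prove \eqref{master} in Appendix~\ref{appcons}; the rest follows quickly. Taking $\xi=\partial_j$ gives \eqref{mastercoord}. For $\xi=l$, the left side of \eqref{master} is $\dv\EE-s^{AB}\theta_{AB}$, which is the left side of \eqref{energy}. For $\xi$ tangent to the cuts we have $(\pounds_\xi q)(l,p)=p\cdot[l,\xi]$, so the left side of \eqref{master} is
\[
D_A(s^{AB}\xi_B)-(l+\theta)(p\cdot\xi)-s^{AB}D_A\xi_B+p\cdot[l,\xi]=-\xi^A\big(\pounds_lp_A+\theta p_A-D_Bs^B{}_A\big).
\]
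This gives \eqref{momentum}.

For Einstein gravity only $a_1=1/8\pi$ is present, and
\[
\epsilon=-\frac{\theta}{8\pi},\qquad Q^A=0,\qquad p_A=-\frac{\Omega_A}{8\pi},\qquad s^{AB}=\frac{\theta^{AB}-(\theta+\kappa)q^{AB}}{8\pi}.
\]
These are the variables of \cite{BDM}. The absence of heat flux is special to this case. A Gauss--Bonnet term $c_2=\alpha$ already gives
\begin{equation}
Q^A=-\frac{\alpha}{2\pi}\,\delta^{ABC}_{EFG}\,\big(D^E\theta^F_B\big)\theta^G_C . \label{heat}
\end{equation}
This is quadratic in the rate of strain, so it is not seen in linear perturbations of a stationary horizon. The other Gauss--Bonnet variables are listed in Appendix~\ref{appex}.

The fluid also has an entropy current,
\begin{equation}
S^i\beta_i=2\pi\sum_{m\ge1}a_m\br{(\beta\otimes dt)R_0^{m-1}},\qquad
\mathcal S\equiv S^i\partial_it=\frac14\sum_{m\ge1}m\,c_mL_{m-1}[q] . \label{defS}
\end{equation}
Its density $\mathcal S$ is that of Jacobson and Myers \cite{JM}. Horizon entropy currents with a spatial part were introduced, for four-derivative theories, in \cite{BBDK}.

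\begin{theorem}\label{thent}
On every sliced null hypersurface,
\begin{equation}
\dv S=-2\pi\epsilon . \label{entropy}
\end{equation}
If $\theta_{AB}=0$ throughout $\HH$, the stress obeys the equation of state
\begin{equation}
s^{AB}=-\frac{\kappa}{2\pi}\,\frac{2}{\sqrt q}\,\frac{\delta}{\delta q_{AB}}\int\mathcal S\,\mu . \label{eos}
\end{equation}
\end{theorem}

The proof is at the end of Appendix~\ref{appcons}. Write $T=\kappa/2\pi$ for the temperature and $P=-s^A{}_A/n$ for the pressure. For a single Lovelock term, the trace of \eqref{eos} is $P=\frac{n+2-2m}{n}T\mathcal S$. This agrees with the membrane result of \cite{KK}, and for Einstein gravity it is the relation $P=T/4$ of \cite{BDM}.

\section{Does any other theory have a null fluid?}\label{secconv}

Let $L$ now be any smooth scalar function of the metric and the Riemann tensor, defined for all values of the curvature and not involving the Levi-Civita tensor. Define $E^{ab}$ by $\delta\int\sqrt{-g}\,L=-\int\sqrt{-g}\,E^{ab}\delta g_{ab}$.

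We say that the theory has a \emph{null momentum balance} if one can assign to every triple $(g,\HH,t)$ smooth fields $p_A$ and $s^{AB}=s^{BA}$ on $\HH$ with two properties. First, their values at a point depend only on $(g,\HH,t)$ in an arbitrarily small neighbourhood of that point. Second,
\begin{equation}
\pounds_lp_A+\theta p_A-D_Bs^B{}_A=-\frac1{8\pi}E_{lA}. \label{balance}
\end{equation}
The identity is required for all metrics, which amounts to allowing arbitrary conserved matter. It says that the matter flux is the only force on the fluid. The fields $p$ and $s$ may contain any number of derivatives, including transverse ones. They need not be polynomial or come from an action, and no energy equation is assumed.

\begin{theorem}\label{thconv}
In any spacetime dimension $n+2\ge3$, such a theory has a null momentum balance if and only if $E_{ab}=\sum_mc_mE^{(m)}_{ab}$ for some constants $c_m$.
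\end{theorem}

Sufficiency is Theorem~\ref{thcons}, and necessity is proved in Appendix~\ref{appconv}.

The obstruction is easy to see for $L=f(R)$, with $R$ here the Ricci scalar. On a null surface with $q_{AB}=\delta_{AB}$ and $l=\partial_t$,
\[
E_{lA}=f'R_{lA}-l^ae_A^b\nabla_a\nabla_bf'=\partial_t(f'\Omega_A)-\partial_A\big(\partial_tf'+\kappa f'\big)+\kappa\,\partial_Af' .
\]
The last term is a force exerted by the additional scalar mode, in line with the non-conservation found in \cite{BRM}. Theorem~\ref{thconv} shows that every non-Lovelock theory in the class has a residual force, and that no local redefinition of $p$ and $s$ removes it.

\section{The non-relativistic form of the equations}\label{secNS}

Two features separate \eqref{energy} and \eqref{momentum} from the NS system. There is no conserved mass, and the last term of \eqref{lie} is not part of a convective derivative. In \cite{BDM} that term is removed in a local inertial frame, following \cite{Padmanabhan}. A continuity equation is then proposed for the density $\rho_*=-\Omega\cdot V/(8\pi V^2)$, assuming $\partial_tq_{AB}=0$.

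This continuity equation does not follow from the field equations. Take the plane $u=0$ in the flat metric $-2\,du\,dv+(dy^1)^2+(dy^2)^2$, and define $t$ by $v=\int_0^te^{t'y^1}dt'$. Then $l=e^{ty^1}\partial_v$ and $\Omega_A=\partial_A(ty^1)=t\,\delta_A^1$. In the coordinates $x^1=y^1-t$, $x^2=y^2$ we have $q_{AB}=\delta_{AB}$ and $V=-\partial_1$. Hence $\rho_*=t/8\pi$, and $l(\rho_*)+\theta\rho_*=1/8\pi\neq0$.

Both features can instead be dealt with by choosing the coordinates, and hence $V$, suitably.

\begin{proposition}\label{prNS}
Let the Lovelock field equations hold, and let $\rho_0>0$ be a smooth function on a cut of $\HH$. Near any compact part of that cut there are functions $\rho>0$ and $\chi$, equal to $\rho_0$ and $0$ on the cut, with the following property. Define $V$ by $\rho V_A=p_A+\rho\,\partial_A\chi$, and choose coordinates in which $l=\partial_t+V^A\partial_A$. Then
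\begin{align}
\partial_t(\sqrt q\,\rho)+\partial_A(\sqrt q\,\rho V^A)&=0, \label{NS1}\\
\rho\big(\partial_tV_A+V^BD_BV_A\big)&=D_Bs^B{}_A-T^{\rm mat}_{lA}, \label{NS2}\\
\rho\big(\partial_t+V^B\partial_B\big)(\epsilon/\rho)+D_AQ^A&=s^{AB}\theta_{AB}+T^{\rm mat}_{ll}. \label{NS3}
\end{align}
\end{proposition}

\begin{proof}
Solve $l(\rho)+\theta\rho=0$ along the generators. This gives a positive $\rho$ satisfying \eqref{NS1}, and it turns \eqref{energy} into \eqref{NS3}. Next solve the Hamilton--Jacobi equation
\[
l(\chi)=\tfrac12q^{AB}\big(p_A/\rho+\partial_A\chi\big)\big(p_B/\rho+\partial_B\chi\big)
\]
with zero initial value. The cut is non-characteristic, so the method of characteristics gives a smooth solution near any compact part of it. Take the $x^A$ constant along $l-V$. Since $l(\chi)=\frac12V^2$,
\[
\rho\,\pounds_lV_A=(\pounds_l+\theta)p_A+\rho\,\partial_A\big(l(\chi)\big)=(\pounds_l+\theta)p_A+\rho V_BD_AV^B .
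\]
The last term cancels the last term of \eqref{lie} applied to $V_A$. Equation \eqref{momentum} then gives \eqref{NS2}.
\end{proof}

These are the balance laws of a compressible Galilean fluid on a time-dependent geometry, as studied in \cite{CMPPS}. The substitution is borrowed from the impulse formulation of fluid mechanics \cite{Kuzmin,Oseledets}. Thus $p_A/\rho$ is the impulse variable of the fluid and differs from the velocity by a gradient. This accounts for the Lie derivative in the DNS equation.

\section{Discussions}\label{secdis}

Among theories whose Lagrangian is built from the metric and the Riemann tensor, an exact fluid description of all null surfaces exists precisely for the Lanczos--Lovelock family. For that family, \eqref{defT}, \eqref{defE} and \eqref{defS} give the stress, momentum, energy, heat flux and entropy in closed form. The condition $\partial_tq_{AB}=0$ is not needed. This matters even in Einstein gravity, because that condition fixes the area of closed cuts and so excludes a growing black hole.

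The results have definite limits. The fluid variables depend on the slicing, although the equations hold for every slicing. As in Einstein gravity, the balance laws are constraints and do not form a closed evolution system. For $m\ge2$ the momentum and stress also involve the transverse curvature $\Xi_{AB}$. Equation \eqref{entropy} is a balance law, and we claim no sign for it. Proposition~\ref{prNS} is local in time, and gravity does not fix its initial density $\rho_0$. Finally, Theorem~\ref{thconv} does not address Lagrangians containing derivatives of the curvature, or balance laws required only on vacuum solutions or special surfaces.

\appendix
\numberwithin{equation}{section}
\section*{Appendices}

\section{Proof of the conservation laws}\label{appcons}

\paragraph{Conventions.}
We use differential forms on $\HH$ whose values are spacetime multivectors, multiplied like double forms. Elements of types $(r,r')$ and $(s,s')$ commute up to the sign $(-1)^{rs+r's'}$. Exterior covariant derivatives obey the Leibniz rule with the sign given by the form degree. A bivector $u\wedge u'$ acts on vectors by $v\mapsto u\,(u'\cdot v)-u'\,(u\cdot v)$.

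Choose a local frame $(k,l,e_A)$ with $e_A$ orthonormal. Let $(dt,e^A)$ be the coframe of $\HH$ dual to $(l,e_A)$, so that $\mu=e^1\wedge\dots\wedge e^n$. Put
\[
\he=e^A\otimes e_A,\qquad \bfe=dt\otimes l+\he,\qquad \bt=\theta^A{}_B\,e^B\otimes e_A,\qquad \bY=\nabla k,
\]
and let $\bR$ be the bivector-valued curvature two-form. We write $[Z]$ for the coefficient of $k\wedge l\wedge e_1\wedge\dots\wedge e_n$ in $Z$, and $\{Z\}$ for the coefficient of $e_1\wedge\dots\wedge e_n$.

Lowering the vector indices and pulling them back to $\HH$ is an algebra homomorphism $Z\mapsto Z^\flat$ into double forms. It satisfies
\[
l^\flat=0,\quad k^\flat=-1\otimes dt,\quad \bfe^\flat=\he^\flat=q,\quad \bt^\flat=\Theta,\quad \bY^\flat=Y,\quad \bR^\flat=R .
\]
If $Z$ has type $(n+1,n+1)$, only its component along $k\wedge e_1\wedge\dots\wedge e_n$ contributes to $Z^\flat$ or to $lZ$. It does so with a minus sign in both cases. Therefore
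\begin{equation}
Z^\flat=z\,\vol\otimes\vol\quad\Longrightarrow\quad[\,lZ\,]=z\,\vol . \label{key}
\end{equation}

\paragraph{The field equation as a form.}
The term $m=0$ does not contribute to \eqref{master}, since $l\cdot\xi=0$. Fix $m\ge1$ and put $\nu=n+1-2m\geq0$. In spacetime, with $\bfe$ the full identity form, \eqref{lovelock} says that for any covector $\beta$,
\begin{equation}
\frac{(\beta\otimes\xi)\,\bR^m\bfe^\nu}{\nu!}=-2^{1-m}E^{(m)a}{}_b\,\beta_a\xi^b\,\frac{\bfe^{n+2}}{(n+2)!}. \label{Eform}
\end{equation}
Take $\beta_a=-l_a$, the coframe element dual to $k$. Then $[\bfe^{n+2}]/(n+2)!=\beta\wedge\vol$. Removing $\beta$ and pulling back to $\HH$ gives
\begin{equation}
\frac{c_m}{8\pi}E^{(m)}_{ab}l^a\xi^b\,\vol=a_m\frac{[\xi\,\bR^m\bfe^\nu]}{m\,\nu!}. \label{EC}
\end{equation}

\paragraph{A family of connections.}
On the spacetime tangent bundle restricted to $\HH$, define the metric connections
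\[
\nabla^\lambda=\nabla-(1-\lambda)\Delta,\qquad \Delta=l\,\bY .
\]
Let $d^\lambda$ and $\bR_\lambda$ be their exterior covariant derivatives and curvatures. For $X,X'$ tangent to $\HH$ we have $\Delta_XX'=Y(X,X')\,l$, which is symmetric. So all these connections are torsion-free, $d^\lambda\bfe=0$. We also have $d^\lambda\bR_\lambda=0$ and
\[
\partial_\lambda\bR_\lambda=d^\lambda\Delta=(\nabla^\lambda l)\,\bY+l\,d^\lambda\bY .
\]
Applying $\flat$ gives $\partial_\lambda\bR_\lambda^\flat=\Theta Y$. Hence $\bR_\lambda^\flat=R_\lambda$.

Let $\DD$ be the projection of $\nabla$ onto the span of the $e_A$, with connection form $\bG$ and curvature $\bF$. Along a cut it is the Levi-Civita connection, and along the generators $\DD_lv=[l,v]+\bt(v)$. The operator $\Delta$ sends $k$ to $\nabla k$, and sends $l$ and $e_A$ to the $l$-components of $\nabla l$ and $\nabla e_A$. Thus
\[
\nabla^0k=0,\qquad \nabla^0l=\bt,\qquad \nabla^0e_A=\DD e_A+\theta_{AB}\,e^B\otimes k .
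\]
The generators $k\wedge e_A$ commute with each other. The connection form and curvature of $\nabla^0$ are therefore
\begin{equation}
\bA_0=\bG+k\,\bt,\qquad \bR_0=\bF+k\,\DD\bt,\qquad\text{with}\qquad \DD\bF=0,\quad \DD\he=dt\wedge\bt . \label{ref}
\end{equation}
The last equation is the $e_A$-component of $d^0\bfe=0$. Applying $\flat$ to $\bR_0$ gives \eqref{R0}.

\paragraph{The extrinsic part.}
Put
\[
C_\lambda(\xi)=\frac{[\xi\,\bR_\lambda^m\bfe^\nu]}{m\,\nu!},\qquad W_\lambda=\frac{\Delta\,\bR_\lambda^{m-1}\bfe^\nu}{\nu!}.
\]
The identities above give
\begin{equation}
\partial_\lambda C_\lambda(\xi)=[\xi\,d^\lambda W_\lambda]=d[\xi W_\lambda]-[(\nabla^\lambda\xi)W_\lambda]. \label{trans}
\end{equation}
For any $B$ of type $(1,1)$ we have $Bl=-lB$. So \eqref{key} and \eqref{brackets} give
\begin{equation}
\int_0^1[BW_\lambda]\,d\lambda=-\int_0^1\br{B^\flat\,YR_\lambda^{m-1}}\,d\lambda\;\vol\equiv U^{ij}B^\flat_{ij}\,\vol . \label{U}
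\end{equation}
The tensor $U^{ij}$ is symmetric, as noted in Section~\ref{secBY}. Taking $B=\beta\otimes\xi$ shows that $\int_0^1[\xi W_\lambda]d\lambda$ is the contraction of $\vol$ with the vector $U^{ij}q_{jk}\xi^k$. For $B=\nabla^\lambda\xi$, the symmetric part of $B^\flat$ is $\frac12\pounds_\xi q$, because $\Delta$ maps $\xi$ to a multiple of $l$. Integrating \eqref{trans} over $\lambda$ now yields
\begin{equation}
C_1(\xi)-C_0(\xi)=\Big(\dv\big(U^{ij}q_{jk}\xi^k\big)-\tfrac12U^{ij}\pounds_\xi q_{ij}\Big)\vol . \label{ext}
\end{equation}

\paragraph{The intrinsic part.}
Define a symmetric tensor $N^{AB}$ and two $n$-forms by
\[
N^{AB}b_{AB}=\an{b\,\Theta\,\RR^{m-1}},\qquad
\mathfrak e=\frac{\{\bt\,\bF^{m-1}\he^\nu\}}{\nu!},\qquad
\mathfrak s=\frac{\{\bF^{m-1}\he^{\nu+1}\}}{(\nu+1)!}.
\]
Multiplication by $\beta\otimes dt$ annihilates $(k\,\DD\bt)^\flat$, so
\[
\beta\wedge\mathfrak e=\br{(\beta\otimes dt)\Theta R_0^{m-1}}\,\vol,\qquad \beta\wedge\mathfrak s=\br{(\beta\otimes dt)R_0^{m-1}}\,\vol .
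\]
With the label $m$ on $U$, $N$, $\mathfrak e$, $\mathfrak s$ understood, the definitions in the text become
\begin{equation}
\TT=\sum_ma_m(U-N),\qquad \iota_\EE\vol=-\sum_ma_m\mathfrak e,\qquad \iota_S\vol=2\pi\sum_ma_m\mathfrak s . \label{dict}
\end{equation}
If $\nu=0$, then $N=0$ and the terms below containing $(\nu-1)!$ are absent.

In $C_0(l)$ the factor $k$ must come from one of the $m$ factors $\bR_0$. Using \eqref{ref},
\begin{equation}
C_0(l)=-\frac{\{\DD\bt\,\bF^{m-1}\he^\nu\}}{\nu!}
=-d\mathfrak e+dt\wedge\frac{\{\bt\,\bt\,\bF^{m-1}\he^{\nu-1}\}}{(\nu-1)!}
=-d\mathfrak e+N^{AB}\theta_{AB}\,\vol . \label{int1}
\end{equation}
If $\xi$ is tangent to the cuts, the factor $l$ must in addition come from one of the $\nu$ factors $\bfe$. Then
\begin{equation}
C_0(\xi)=-dt\wedge\frac{\{\xi\,\DD\bt\,\bF^{m-1}\he^{\nu-1}\}}{(\nu-1)!}
=-\Big(D_A(N^{AB}\xi_B)-N^{AB}D_A\xi_B\Big)\vol . \label{int2}
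\end{equation}
The second step is the Leibniz rule on a cut, where $\DD\bF=0$ and $\DD\he=0$.

Add \eqref{ext} to \eqref{int1} or \eqref{int2}, multiply by $a_m$ and sum over $m$. By \eqref{EC} and \eqref{dict}, this proves \eqref{master} for $\xi=l$ and for $\xi$ tangent to the cuts. By \eqref{BY}, the derivatives of $\xi$ cancel on the left side of \eqref{master}. Both sides are therefore linear over functions in $\xi$, and the identity holds for all $\xi$. This proves Theorem~\ref{thcons}.\qed

\paragraph{Proof of Theorem~\ref{thent}.}
By \eqref{ref},
\begin{equation}
d\mathfrak s=dt\wedge\mathfrak e=\an{\Theta\,\RR^{m-1}}\,\vol . \label{ds}
\end{equation}
Together with \eqref{dict} this is \eqref{entropy}.

Any family of metrics $q_{AB}(t,x)$ is realised on the null surface $r=0$ of the metric $2\,dt\,dr+q_{AB}dx^Adx^B$. Integrating \eqref{ds} over a cut therefore gives, for compactly supported variations,
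\[
\delta\int\mathcal S\,\mu=\pi\sum_ma_m\int\an{\delta q\,\RR^{m-1}}\,\mu .
\]
Now suppose $\theta_{AB}=0$ on $\HH$. Then $R_\lambda=R_0$, and by \eqref{R0} its components involving $l$ vanish. For $b$ annihilating $l$, only the term $\kappa\,dt\otimes dt$ of $Y$ contributes to \eqref{defT}. Hence $s^{AB}b_{AB}=-\kappa\sum_ma_m\an{b\,\RR^{m-1}}$. Comparing the two formulas gives \eqref{eos}.\qed

\section{Variation of the action}\label{appvar}

We prove Theorem~\ref{thBY} in the notation of Appendix~\ref{appcons}. By a partition of unity we may assume that the variation is supported in the domain of one frame. The frame is kept adapted to $(g,t)$ on $\HH$ and is extended into $\mathcal V$ with constant inner products. The symbol $\delta$ acts on frame components, and $\simeq$ means equality up to an exact form of compact support. The term $m=0$ gives no boundary contribution.

For $m\geq1$, the $m$th term of the action is the integral of $a_m[\bR^m\bfe^{\nu+1}]/(m(\nu+1)!)$. By \eqref{Eform}, varying $\bfe$ gives the bulk term of \eqref{variation}. Varying the connection gives, by Stokes' theorem, $a_m\int_\HH\Phi_1$, where
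\[
\Phi_\lambda=\frac{[\delta\bA_\lambda\,\bR_\lambda^{m-1}\bfe^{\nu+1}]}{(\nu+1)!},\qquad \bA_\lambda=\bA_0+\lambda\Delta .
\]
Put $\mathcal B_\lambda=[\Delta\,\bR_\lambda^{m-1}\bfe^{\nu+1}]/(\nu+1)!$. By \eqref{key} this equals $\br{YR_\lambda^{m-1}}\,\vol$. Using $\delta\bR_\lambda=d^\lambda\delta\bA_\lambda$ and $\Delta\,\delta\bfe=-\delta\bfe\,\Delta$, we find
\[
\partial_\lambda\Phi_\lambda-\delta\mathcal B_\lambda=[\delta\bfe\,W_\lambda]-\frac{m-1}{(\nu+1)!}\,d\big[\delta\bA_\lambda\,\Delta\,\bR_\lambda^{m-2}\bfe^{\nu+1}\big].
\]
The symmetric part of $(\delta\bfe)^\flat$ is $\frac12\delta q$. So \eqref{U} gives
\begin{equation}
\Phi_1-\delta\int_0^1\mathcal B_\lambda\,d\lambda\simeq\Phi_0+\tfrac12U^{ij}\delta q_{ij}\,\vol . \label{var1}
\end{equation}

In $\Phi_0$ the factor $l$ can only come from $\bfe$. By \eqref{ref},
\[
\Phi_0=\frac{dt}{\nu!}\wedge\Big\{\big(\delta\bt\,\bF^{m-1}+(m-1)\,\delta\bG\,\DD\bt\,\bF^{m-2}\big)\he^\nu\Big\}.
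\]
Now $\DD(\delta\bG\,\bt)=\delta\bF\,\bt-\delta\bG\,\DD\bt$ and $dt\wedge\DD\he=0$. Hence
\[
\Phi_0\simeq\frac{dt}{\nu!}\wedge\big\{\delta(\bt\,\bF^{m-1})\,\he^\nu\big\}=dt\wedge\delta\mathfrak e-\tfrac12N^{AB}\delta q_{AB}\,\vol .
\]
Varying $d\mathfrak s=dt\wedge\mathfrak e$ gives $dt\wedge\delta\mathfrak e\simeq-d(\delta t)\wedge\mathfrak e$. Insert these results in \eqref{var1}, multiply by $a_m$, sum over $m$ and use \eqref{dict}. This gives \eqref{variation}.\qed

\section{Proof of the converse}\label{appconv}

Assume that the theory has a null momentum balance. Its field tensor consists of terms algebraic in the curvature and a double divergence of $\partial L/\partial R_{abcd}$. With $R$ now standing for the spacetime Riemann tensor, it has the form
\begin{equation}
E=F_0(R)+F_1(R)\cdot\nabla\nabla R+F_2(R)(\nabla R,\nabla R). \label{structure}
\end{equation}
Put $\mathsf E^{ab}=\sqrt{-g}\,E^{ab}$, and let $\mathsf P$ be the linearisation of $\mathsf E$ at a metric $g$. It has order at most four. It is formally self-adjoint, being the Hessian of the action up to a constant. We show that its order is at most two.

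\paragraph{Step 1: an integral identity.}
Work in a coordinate box $(r,t,x^A)$. Suppose that $g$ is independent of $x^1$, that $\HH=\{r=0\}$ is null, and that $t$ slices it. Let $h_{ab}$ have compact support and vanish on $\HH$. For small $u$, the metrics $g+uh$ all give $\HH$ the same $l$ and $q$.

The vector $\xi=\partial_1$ commutes with $l$ and is a Killing vector of the cuts. Contracting \eqref{balance} with it gives
\[
\frac1{8\pi}E_{ab}l^a\xi^b=\dv\big(s^{iB}\xi_B-(p\cdot\xi)\,l^i\big).
\]
By locality, the vector on the right is independent of $u$ outside the support of $h$. Also $\sqrt q\,l_a=\pm\sqrt{-g}\,\partial_ar$ on $\HH$. It follows that
\begin{equation}
\int_{r=0}\big(\mathsf E^{rb}[g+uh]-\mathsf E^{rb}[g]\big)g_{b1}\,dt\,d^nx=0 . \label{flux}
\end{equation}
For any metric, the Bianchi identity $\nabla_aE^{ab}=0$ gives $\partial_a(\mathsf E^{ab}g_{b1})=\frac12\mathsf E^{ab}\partial_1g_{ab}$. Apply this to $g+uh$ and to $g$, subtract, and integrate over $r>0$. By \eqref{flux},
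\[
u\int_{r>0}\mathsf E^{ab}[g+uh]\,\partial_1h_{ab}=0 .
\]
The term of order $u^2$ gives $\int_{r>0}\mathsf Ph\cdot\partial_1h=0$. Polarise this identity and integrate by parts in $x^1$, noting that $\mathsf P$ commutes with $\partial_1$. For all compactly supported $h,h'$ vanishing on $\HH$ we obtain
\begin{equation}
\int_{r>0}\big(v\cdot\mathsf Ph-h\cdot\mathsf Pv\big)=0,\qquad v=\partial_1h' . \label{green}
\end{equation}

\paragraph{Step 2: conditions on the coefficients.}
Write $\mathsf P=\sum_{j=0}^4A_j\partial_r^j$, where $A_j$ is an $r$-dependent operator in $(t,x^A)$ of order at most $4-j$. Put $h_j=\partial_r^jh|_{r=0}$, and likewise for $v$. Since $\mathsf P$ is formally self-adjoint, integration by parts in \eqref{green} leaves only boundary terms. Since $h_0=v_0=0$, only $A_3$ and $A_4$ contribute:
\[
\int_{r=0}\Big(v_1\cdot(A_3-2\partial_rA_4)h_1+v_1\cdot A_4h_2-v_2\cdot A_4h_1\Big)=0 .
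\]
The compactly supported fields $h_1$ and $h_2$ are arbitrary. On their support, $v_1=\partial_1h'_1$ can equal any prescribed smooth field: integrate that field along $x^1$ and cut it off further out. Taking first $h_1=0$, and then $h_1$ arbitrary, gives
\begin{equation}
A_4=0,\qquad A_3=2\,\partial_rA_4\qquad\text{on }\HH . \label{A34}
\end{equation}

\paragraph{Step 3: a supply of backgrounds.}
Let $\eta_{ab}$ be the Minkowski metric, with linear coordinates $X^a$. Choose any algebraic curvature tensor $R$, any null covector $\hat z\ne0$, any covector $y$ with $y\cdot\hat z\neq0$, and any constant symmetric tensor $b$. Since the dimension is at least three, some constant vector $\xi\ne0$ is annihilated by both $\hat z$ and $y$. It is orthogonal to $\hat z$ and not parallel to it, so it is spacelike.

There is a homogeneous quadratic tensor field $\gamma$ with linearised curvature $R$ and $\partial_\xi\gamma=0$. To see this, start from $\gamma'_{ab}=-\frac13R_{acbd}X^cX^d$. The field $\partial_\xi\gamma'$ is linear in $X$, so its linearised curvature vanishes. It therefore equals $2\partial_{(a}\psi_{b)}$ for a quadratic $\psi$. Choose a cubic $\phi$ with $\partial_\xi\phi=\psi$, and set $\gamma_{ab}=\gamma'_{ab}-2\partial_{(a}\phi_{b)}$.

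Near the origin, the metric
\begin{equation}
g=\eta+\gamma+(y\cdot X)^3\,b \label{background}
\end{equation}
has Killing vector $\xi$, and its curvature at the origin is $R$. On $\xi$-invariant functions, the eikonal equation is that of a Lorentzian metric in one dimension fewer. It has a local solution $r$ with $r=0$ and $dr=\hat z$ at the origin. Take $t=\pm y\cdot X$ and complete $(r,t)$ to coordinates in which $\xi=\partial_1$. This is the setting of Step 1, so \eqref{A34} holds.

\paragraph{Step 4: no fourth derivatives.}
Let $\sigma_4^{ab,cd}(z)$ be the fourth-order symbol of $\mathsf P$, a quartic polynomial in the covector $z$. By \eqref{structure}, it depends only on the metric and curvature at the point. We have $A_4=\sigma_4(dr)$. The coefficients of the first-order part of $A_3$ are the derivatives of $\sigma_4$ at $z=dr$ in the directions $dt$ and $dx^A$.

By \eqref{A34}, $A_4$ vanishes on $\HH$ and $A_3$ has order zero there. So $\sigma_4$ and these derivatives vanish at $z=dr$. The derivative in the direction $dr$ vanishes by homogeneity. Step 3 now shows that, for every $R$, $\sigma_4$ and its gradient vanish on the whole null cone.

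A polynomial vanishing on the null cone is divisible by $z^2=g^{ab}z_az_b$. Indeed, in an orthonormal frame the remainder on division is affine in the time component of $z$, and it vanishes at the two values $\pm|\vec z\,|$. Applying this twice gives $\sigma_4=(z^2)^2M$, with $M$ independent of $z$. The highest-order part of the linearised Bianchi identity is $z_a\sigma_4^{ab,cd}(z)=0$, which forces $M=0$. Thus $E$ does not depend on fourth derivatives of the metric.

\paragraph{Step 5: no third derivatives.}
At the origin of normal coordinates, $\nabla\nabla R$ is a term linear in $\partial^4g$ plus a term quadratic in $R$. By Step 4, \eqref{structure} reduces to
\[
E=\tilde F_0(R)+F_2(R)(\nabla R,\nabla R).
\]
The principal symbol $\sigma_3(z)$ is therefore linear in $\nabla R$ at fixed $R$. Also $A_4$ now vanishes everywhere, so \eqref{A34} gives $A_3=0$ on $\HH$. That is, $\sigma_3(\hat z)=0$ at the origin for all the metrics \eqref{background}.

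Fix $R$ and $\hat z$. For any metric with $g=\eta$ and $\partial g=0$ at the origin, $\nabla R$ there is a fixed linear function of the cubic Taylor term. The allowed covectors $y$ form an open set, so the tensors $(y\cdot X)^3b$ span all cubic terms. By linearity, $\sigma_3(\hat z)=0$ for every possible value of $\nabla R$.

Hence $\sigma_3^{ab,cd}(z)=z^2z_eM^{eab,cd}$ for every metric. The Bianchi identity $z_a\sigma_3^{ab,cd}=0$ makes $M$ antisymmetric in $e,a$. It is also symmetric in $a,b$, and a tensor with both properties vanishes. So $E$ does not depend on third derivatives either.

\paragraph{Step 6: conclusion.}
Lovelock's theorem \cite{Lovelock} states that a symmetric, divergence-free tensor constructed covariantly from the metric and its first two derivatives is a linear combination of the $E^{(m)}_{ab}$ with constant coefficients. It now applies to $E_{ab}$, which proves Theorem~\ref{thconv}.\qed

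\section{Examples}\label{appex}

\subsection{Einstein--Gauss--Bonnet gravity}

Let $c_1=1$ and $c_2=\alpha$, so that $a_2=\alpha/2\pi$. The integral in \eqref{defT} then sets $\lambda=\frac12$. Let $\hat R$ and $\hat G_{AB}$ be the scalar curvature and Einstein tensor of a cut, and put
\[
K_{AB}=R_{lAlB}=\kappa\theta_{AB}-\pounds_l\theta_{AB}+\theta_{AC}\theta^C{}_B .
\]
Write $S^i=\mathcal S\,l^i+J^i$. Inserting \eqref{R0} and using $\an{b\,\RR}=-\hat G^{AB}b_{AB}$ gives \eqref{heat} and
\begin{align}
\mathcal S&=\tfrac14(1+2\alpha\hat R),\qquad J^A=\alpha\big(D^A\theta-D_B\theta^{AB}\big),\qquad
8\pi\epsilon=-\theta+4\alpha\hat G^{AB}\theta_{AB},\\
8\pi p_A&=-\Omega_A+4\alpha\hat G_A^B\Omega_B+4\alpha\,\delta^{BCE}_{AFG}\big(D_B\theta^F_C-\Omega_B\theta^F_C\big)\Xi^G_E,\\
8\pi s^A{}_B&=\theta^A_B-(\theta+\kappa)\delta^A_B+4\alpha\kappa\hat G^A_B-\alpha\,\delta^{ACEF}_{BGHI}\,\theta^G_C\,\RR^{HI}_{EF}\nonumber\\
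&\quad-4\alpha\,\delta^{ACE}_{BFG}\Big(\Xi^F_CK^G_E-\theta^F_C\Omega_E\Omega^G+\Omega^FD_C\theta^G_E+\Omega_CD^F\theta^G_E\Big). \label{GBstress}
\end{align}
The heat flux is non-zero in general. On a flat cut with $n=3$ and $\theta^A_B=\mathrm{diag}(0,\varphi,\varphi)$, where $\varphi=\varphi(x^1)$, it is $Q^1=-\alpha\varphi\varphi'/\pi$.

\subsection{Spherically symmetric null surfaces}

Let the cuts be round spheres of radius $a(t)$, with $\theta_{AB}=Hq_{AB}$, $H=\dot a/a$, $\Xi_{AB}=\bar Hq_{AB}$ and $\Omega_A=0$. With the variables above, the energy equation \eqref{energy} becomes
\[
n\big(\kappa H-\dot H-H^2\big)\Big[1+2\alpha(n-1)(n-2)\Big(\frac1{a^2}+2H\bar H\Big)\Big]=8\pi T^{\rm mat}_{ll}.
\]
The factor in front of the square bracket is $R_{ab}l^al^b$, and $2H\bar H=-(\nabla a)^2/a^2$. This is the familiar null-null component of the spherically symmetric Gauss--Bonnet equations.

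\subsection{Planar black brane}

Take $c_0=n(n+1)/\ell^2$ and the black brane $ds^2=-f\,dt^2+2\,dt\,dr+r^2d\vec x^{\,2}$. On the horizon $r=r_h$ we have $\kappa=(n+1)r_h/2\ell^2$ and $\Xi_{AB}=-q_{AB}/r_h$. For a spatially homogeneous perturbation with shear $\sigma^A_B$, the trace-free part of \eqref{GBstress} is, to first order,
\[
2\eta\,\sigma^A_B+\frac{(n-2)\alpha}{2\pi r_h}\,\partial_t\sigma^A_B,\qquad
\frac{\eta}{\mathcal S}=\frac1{4\pi}\Big(1-\frac{2(n+1)(n-2)\alpha}{\ell^2}\Big).
\]
For $n=3$ and $\alpha=\lambda_{\rm GB}\ell^2/2$, the ratio is $(1-4\lambda_{\rm GB})/4\pi$. This is the known value \cite{Brigante,JMS}, and it provides an independent check of the extrinsic terms in \eqref{defT}.

\end{document}
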